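# Affine permutations counted by length and by number of 321-patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanusa and Jones counted the affine permutations with no 321-pattern by rank and Coxeter length. For every $r$, we count those with exactly $r$ such patterns per period. The answer is an explicit formula in the same $q$-Bessel series that governs the case $r=0$. We also count the affine analogues of maximally clustered and freely braided permutations by length. Specializing to ordinary permutations and $q=1$, we prove Fulmek's conjecture on permutations with $r$ occurrences of 321.

## 1. Introduction

For $n\ge1$, let $\widetilde S_n$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. Its subgroup preserving $\{1,\dots,n\}$ is $S_n$. Put
$$a_k=\#\{i<k:w(i)>w(k)\},\qquad b_k=\#\{j>k:w(j)<w(k)\}.$$
The Coxeter length is $\ell(w)=\sum_{k=1}^n b_k$ [BB, §8.3]. The number of 321-patterns of $w$, up to translation by $n$, is
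$$N(w)=\sum_{k=1}^n a_kb_k .$$
By Green's theorem [Gr], $w$ is fully commutative if and only if $N(w)=0$. Define
$$\widetilde F=\sum_{r\ge0}\widetilde F_r(x,q)\,t^r=\sum_{n\ge1}\sum_{w\in\widetilde S_n}x^nq^{\ell(w)}t^{N(w)}.$$
Define $F=\sum_r F_r(x,q)t^r$ in the same way from the groups $S_n$, $n\ge0$. We write $\theta=x\,\partial/\partial x$ and $(a;q)_m=\prod_{0\le j<m}(1-aq^j)$.

### Previous results

The main theorem of Hanusa and Jones [HJ] is a formula for $\widetilde F_0$. Biagioli, Jouhet and Nadeau [BJN1] gave a lattice path description and treated all affine types. The best known formula is due to Biagioli, Bousquet-Mélou, Jouhet and Nadeau [BBJN], with bijective proofs in [BJN2]:
$$\widetilde F_0=-\frac{xJ'(x)}{J(x)}-\sum_{n\ge1}\frac{x^nq^n}{1-q^n},\qquad J(x)=\sum_{m\ge0}\frac{(-x)^mq^{\binom m2}}{(q;q)_m(xq;q)_m}.\tag{1}$$
The finite counterpart, due to Barcucci et al. [BDPP], is
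$$C:=F_0=1+\frac{x}{1-xq}\,\frac{J(xq)}{J(x)}.$$
Jones [Jo] proved that in fixed rank, the length series for avoiding any one pattern is rational.

These results concern avoidance. For $r\ge1$, I know of no earlier formula for $\widetilde F_r$. In the finite case at $q=1$, formulas were proved by Noonan [No] for $r=1$, by Fulmek [Fu] for $r=2$, and by Callan [Ca] for $r=3,4$. For general $r$, Waite [Wa] proved that the coefficients have order $4^nn^{-3/2}$. Fulmek conjectured the general form (4) below. He mentions a privately announced proof by Mansour, but I know of no published proof.

### New results

For a permutation $\sigma\in S_h$, let $\sigma^-\in S_{h-1}$ be obtained by deleting the smallest entry and standardizing. For $0\le c\le h$, let $\sigma*c\in S_{h+1}$ be obtained by appending on the right an entry smaller than exactly $c$ old entries, and standardizing.

Define a directed multigraph $\Gamma$ whose vertices of *height* $h\ge0$ are the pairs $(\sigma,\tau)\in S_h\times S_h$. The edges leaving such a vertex are as follows.

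| type | target | range | labels |
|---|---|---|---|
| fixed | $(\sigma,\tau)$ | | $h$ |
| rise | $(\sigma*c,\ \tau*c')$ | $0\le c,c'\le h$ | $c,c'$ |
| upper | $(\sigma^-*c,\ \tau)$ | $0\le c<h$ | $c$ |
| lower | $(\sigma,\ \tau^-*c)$ | $0\le c<h$ | $c$ |
| fall | $(\sigma^-,\tau^-)$ | $h\ge1$ | none |

An edge with target $(\sigma',\tau')$ of height $h'$ has weight
$$x\;q^{\,h'+\sum c}\;t^{\,\operatorname{inv}\sigma'+\operatorname{inv}\tau'+\sum c^2},$$
where the sums run over its labels. An edge is *$\sigma$-renewing* if it deletes the leftmost entry of $\sigma$, and *$\tau$-renewing* if it deletes the leftmost entry of $\tau$. By convention, the loop at height $0$ is both. The vertices $e_h=(12\cdots h,\,12\cdots h)$ are called *sorted*.

We use four finite matrices:

- $T_r$ is the weighted adjacency matrix of $\Gamma$ on the vertices of height at most $r$.
- $T_r'$ is $T_r$ with the row and column of $e_r$ removed.
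- $U_r$ is $T_r$ with the $\sigma$-renewing edges omitted.
- $V_r$ is $T_r$ with the renewing edges of either kind omitted.

Finally, put
$$K(x)=\sum_{m\ge0}\frac{(-x)^mq^{\binom m2}}{(q;q)_m}(xq^m;q)_\infty,\qquad K_h=K(xq^h),\qquad \Delta=(xq;q)_\infty J(x).$$

**Theorem 1.** For every $r\ge0$, we have $\widetilde F\equiv-\theta\log Z_r \pmod{t^{r+1}}$, where
$$Z_r=\frac{\det(I-V_r)}{\det(I-U_r)^2}\cdot\frac{\det(I-T_r)\,K_{r+1}-x^2q^{2r+1}\det(I-T'_r)\,K_{r+2}}{(xq^{r+1};q)_\infty^2}.\tag{2}$$

For $r=0$, identity (6) below gives $Z_0=J(x)/(xq;q)_\infty$, and we recover (1). The next theorem shows that no special function beyond $C$ is ever needed. Put $z_h=1/(1-xq^h)$ and $\mathcal R=\mathbb Q[x^{\pm1},q^{\pm1}]$.

**Theorem 2.** For every $r\ge1$,
$$\widetilde F_r=\theta(\Lambda_r+R_r),$$
where $\Lambda_r$ is a polynomial in $C$ over $\mathcal R$ of degree at most $r$, and $R_r\in\mathbb Q[x,q,z_1,\dots,z_r]$. The series $F_r$ is a polynomial in $C$ over $\mathcal R$ of degree at most $r+1$.

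To write out the first cases, let $p_0=1$, $p_1=1-x$, and $p_{h+1}=(1-2xq^h)p_h-x^2q^{2h-1}p_{h-1}$. Set
$$g_{hk}=g_{kh}=x^{k-h}q^{h+(h+1)+\dots+k}\,p_h\,K_{k+1}/\Delta\qquad(0\le h\le k).\tag{3}$$
Take the column vectors $v_1=(1,0,0)^{\mathsf T}$, $v_2=(1,1,0)^{\mathsf T}$ and $v_3=(1,1+q,q)^{\mathsf T}$. Let $m_{ij}=v_i^{\mathsf T}(g_{hk})_{1\le h,k\le3}\,v_j$.

**Theorem 3.** We have
$$\begin{aligned}
\widetilde F_1&=\theta\Big[\frac{q(1-x)\big((1-x)C-1\big)}{x}+xq^2(1-2z_1)\Big],\\
\widetilde F_2&=\theta\Big[\tfrac12x^2q^2m_{11}^2+2x^2q^3m_{22}+x^2q^4\big(\tfrac12-2z_1-z_1^2-2qz_2\big)\Big],\\
\widetilde F_3&=\theta\Big[\tfrac13x^3q^3m_{11}^3+2x^3q^4m_{12}^2+2x^3q^5m_{33}+x^3q^6\big(\tfrac13-2z_1-2z_1^2-\tfrac23z_1^3-2q^4z_3\big)\Big].
\end{aligned}$$

In $S_n$, the *maximally clustered* permutations are those avoiding 3421, 4312 and 4321. The *freely braided* ones also avoid 4231. See [DJ] for their enumeration by rank. For the corresponding affine classes we obtain the full dependence on $t$.

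**Theorem 4.** Let
$$W(Y)=\frac{(1-Y)\big(1-Y(1-x)K_2/\Delta\big)}{(1-Yz_1)^2}.$$
The sum of $x^nq^{\ell(w)}t^{N(w)}$ over affine permutations avoiding 3421, 4312 and 4321 is $\widetilde F_0-\theta\log W(xq^2t)$. The sum over those that also avoid 4231 is $\widetilde F_0-\theta\log W\big(xq^2t/(1+xq^2t)\big)$.

**Theorem 5.**

(a) Fulmek's conjecture holds: for every $r\ge0$ there are $P_r,Q_r\in\mathbb Z[x]$ with
$$F_r(x,1)=\frac{P_r(x)+Q_r(x)\sqrt{1-4x}}{2x^{2r+1}}.\tag{4}$$
Moreover, $P_r(0)=1$ and $Q_r(0)=-1$, so the exponent $2r+1$ is optimal.

(b) For $r\ge1$, only finitely many $w\in\widetilde S_n$ have $N(w)=r$, and $\widetilde F_r(x,1)\in\mathbb Q(x,\sqrt{1-4x})$.

(c) For $r\ge1$ there are positive rationals $\kappa_r,\widetilde\kappa_r$ with
$$[x^n]F_r(x,1)\sim\frac{\kappa_r4^n}{\sqrt{\pi n^3}},\qquad [x^n]\widetilde F_r(x,1)\sim\frac{\widetilde\kappa_r4^n}{\sqrt{\pi n}}.$$

Our encoding is a periodic version of the labelled Motzkin paths of Foata–Zeilberger [FZ] and Biane [Bi]. Closed paths and logarithmic derivatives were used for $r=0$ in [BJN1, BJN2]. We add three ingredients: a local formula for $N$, a criterion for a closed walk to encode an affine permutation, and a height bound that confines all 321-patterns to a finite part of $\Gamma$.

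## 2. Affine permutations as closed walks

Let $w$ be a bijection of $\mathbb Z$ with $w(i+n)=w(i)+n$. A pair $(k,l)$ with $k<l$ is an *upper arc* if $w(k)=l$, and a *lower arc* if $w(l)=k$. A 2-cycle gives one arc of each kind. The *span* of the arc is $l-k$, and the arc is *open at $i$* if $k\le i<l$.

Each integer has exactly one of five types:

- *fixed*: a fixed point;
- *rise*: the left end of an upper arc and of a lower arc;
- *upper*: the right end of one upper arc and the left end of another;
- *lower*: the same with lower arcs;
- *fall*: the right end of an upper arc and of a lower arc.

Hence the number of upper arcs open at $i$, minus the number of lower arcs open at $i$, does not depend on $i$. The sum of this difference over a period is $\sum_{k=1}^n(w(k)-k)$. So $w\in\widetilde S_n$ if and only if the two numbers agree. Assume this, and call their common value $h_i$.

List the upper arcs open at $i$ by increasing left end, and standardize their right ends to get $\sigma_i\in S_{h_i}$. Define $\tau_i$ in the same way from the lower arcs.

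The *depth* of an arc $(k,l)$ is the number of arcs $(k',l')$ of the same kind with $k'<k<l<l'$. The depth of a fixed point $k$ is $h_k$. An arc enclosing an open arc is itself open. Therefore
$$\operatorname{inv}\sigma_i+\operatorname{inv}\tau_i=\text{the sum of the depths of the arcs open at }i.\tag{5}$$

**Lemma 6.** Let $c$ run over the depths of the fixed points in $[1,n]$ and of the arcs with left end in $[1,n]$. Then
$$\ell(w)=\sum_{i=1}^nh_i+\sum c,\qquad N(w)=\sum_{i=1}^n(\operatorname{inv}\sigma_i+\operatorname{inv}\tau_i)+\sum c^2.$$

*Proof.* Fix $k$ and consider
$$\varphi(j)=\#\{i>k:w(i)\le j\}-\#\{i\le k:w(i)>j\}.$$
We have $\varphi(k)=h_k-h_k=0$ and $\varphi(j+1)=\varphi(j)+1$. Taking $j=w(k)$ gives $b_k-a_k=w(k)-k$.

Let $c$ be the depth of the arc or fixed point given by $k\mapsto w(k)$, and let $d=|w(k)-k|$. By definition, $a_k=c$ if $w(k)\ge k$, and $b_k=c$ if $w(k)\le k$. So $(a_k,b_k)$ equals $(c,c+d)$ in the first case and $(c+d,c)$ in the second. In particular, $a_kb_k=c^2+cd$.

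Now sum over a period. The spans of the upper arcs add up to $\sum_i h_i$. By (5), the products $cd$ add up to $\sum_i(\operatorname{inv}\sigma_i+\operatorname{inv}\tau_i)$. ∎

Closed walks will always have a distinguished starting point. Call a closed walk *proper* if it contains a $\sigma$-renewing edge and a $\tau$-renewing edge, possibly the same one.

**Proposition 7.** There is a bijection from $\widetilde S_n$ to the proper closed walks of length $n$ in $\Gamma$, under which $w$ has weight $x^nq^{\ell(w)}t^{N(w)}$. It maps $S_n$ onto the closed walks of length $n$ starting at $e_0$.

*Proof.* An arc ending at $i$ has the smallest right end among the arcs of its kind open at $i-1$. An arc starting at $i$ has the largest left end among those open at $i$, and its depth counts those with a larger right end. So $(\sigma_{i-1},\tau_{i-1})\to(\sigma_i,\tau_i)$ is an edge of $\Gamma$ of the same type as $i$, labelled by depths. This gives a closed walk, which has the stated weight by Lemma 6.

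The walk is proper. For the identity this is our convention. Otherwise there are arcs of both kinds. An upper arc of maximal span has depth $0$, so just before it ends it is the leftmost open upper arc. Its end gives a $\sigma$-renewing edge. The same argument applies to lower arcs.

Conversely, take a proper closed walk of maximal height $M$ and extend it periodically. Follow each entry of $\sigma$ through the successive standardizations, and call it a *token*. New tokens enter on the right. In every period, either the leftmost token is deleted or the height is $0$ at some time. So no token survives more than $M$ periods. Each token therefore has a finite insertion time $k$ and a finite deletion time $l>k$. The same holds for $\tau$.

Set $w(k)=l$ for the tokens of $\sigma$, set $w(l)=k$ for those of $\tau$, and set $w(i)=i$ at fixed edges. Inspection of the five edge types shows that every integer receives exactly one image and one preimage. The resulting bijection is periodic and has equally many open arcs of both kinds, so it lies in $\widetilde S_n$.

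Coexisting tokens are ordered in position by their insertion times. They are ordered in value by their deletion times, because relative values never change and only the smallest token can be deleted. So the walk of $w$ is the given walk, and the two constructions are mutually inverse.

Finally, $w\in S_n$ if and only if $h_0=0$. Every closed walk through $e_0$ is proper, since each edge into $e_0$ is renewing of both kinds. ∎

## 3. The height bound and proof of Theorem 1

The *spine* of $\Gamma$ consists of the sorted vertices and the edges of $t$-degree $0$ between them. Its edges are:

- one loop at $e_0$;
- an upper loop and a lower loop at each $e_h$ with $h\ge1$;
- one edge in each direction between $e_h$ and $e_{h+1}$.

Every spine edge into $e_h$ has weight $xq^h$. The only other edges between sorted vertices are the fixed loops at $e_h$ for $h\ge1$, of weight $xq^{2h}t^{h^2}$.

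**Lemma 8.** In the walk of $w\in\widetilde S_n$, both ends of every non-spine edge have height at most $N(w)$.

*Proof.* Suppose $\sigma_i$ is not increasing. Then some upper arc $(k,w(k))$ open at $i$ has $a_k\ge1$. Each of the $h_i$ lower arcs $(w(j),j)$ open at $i$ satisfies $j>i\ge k$ and $w(j)\le i<w(k)$. Hence $b_k\ge h_i$, and $h_i\le a_kb_k\le N(w)$. The case of $\tau_i$ is symmetric. So every unsorted vertex of the walk has height at most $N(w)$.

An edge from a sorted to an unsorted vertex is not a fall. An edge from an unsorted to a sorted vertex is not a rise. In both cases the sorted end is no higher than the unsorted end. The remaining case is a fixed loop at $e_h$, where $h\le h^2\le N(w)$. ∎

In particular, $N(w)=0$ if and only if the walk of $w$ lies in the spine.

We use two identities from [BBJN, Proposition 3.2]. The series $H(x)=K(x)/(x;q)_\infty$ satisfies
$$(1-x)H(x)-(1-2x)H(xq)+\frac{x^2q}{1-xq}H(xq^2)=0,\qquad J(x)=(1-x)H(x)+xH(xq).$$
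Multiplying by $(xq;q)_\infty$, we obtain
$$K_h=(1-2xq^h)K_{h+1}-x^2q^{2h+1}K_{h+2},\qquad \Delta=(1-x)K_1-x^2qK_2.\tag{6}$$

By the *determinant* of a finite weighted graph with adjacency matrix $A$, we mean $\det(I-A)$. For $h\ge1$, the determinant of the spine on the heights $h,\dots,M$ converges $q$-adically as $M\to\infty$. The limit has the form $f(xq^h)$, where $f$ is independent of $h$ and $f(0)=1$. Expansion along the first row gives
$$f(x)=(1-2x)f(xq)-x^2qf(xq^2).$$
This equation determines the coefficients of $f$ recursively. By (6), the limit is therefore $K_h$, and the whole spine has determinant $\Delta$.

*Proof of Theorem 1.* Let $\Gamma^{[r]}$ be the union of the spine and the subgraph of $\Gamma$ on heights at most $r$. By Proposition 7 and Lemma 8, $\widetilde F$ agrees modulo $t^{r+1}$ with the series of proper closed walks in $\Gamma^{[r]}$.

In a finite graph whose edges all have $x$-degree $1$, the closed walks have series
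$$\sum_{n\ge1}\operatorname{tr}A^n=-\theta\log\det(I-A).$$
This identity extends to our graphs by truncating at height $M$, since a closed walk reaching height $M$ has weight divisible by $q^M$. We need three determinants.

1. *All edges.* The low part of $\Gamma^{[r]}$ is joined to the rest only by the two edges between $e_r$ and $e_{r+1}$, whose weights multiply to $x^2q^{2r+1}$. A term of the determinant uses both edges or neither. So the determinant is
$$\det(I-T_r)K_{r+1}-x^2q^{2r+1}\det(I-T'_r)K_{r+2}.$$

2. *No $\sigma$-renewing edges.* The only edges leaving heights above $r$ are now rises and lower loops. The matrix is block triangular, with determinant $\det(I-U_r)\,(xq^{r+1};q)_\infty$. By symmetry, omitting the $\tau$-renewing edges gives the same result.

3. *No renewing edges.* Only rises leave heights above $r$, and the determinant is $\det(I-V_r)$.

Inclusion–exclusion over the two conditions for properness gives (2). ∎

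## 4. Proof of Theorem 2

Let $G_{hk}$ be the series of spine walks from $e_h$ to $e_k$, including the empty walk if $h=k$. The polynomial $p_h$ is the determinant of the spine on heights below $h$. Cramer's rule for a tridiagonal matrix therefore gives
$$q^hG_{hk}=g_{hk},$$
with $g_{hk}$ as in (3). By Proposition 7, $C=G_{00}=K_1/\Delta$. By (6),
$$K_2/\Delta=\frac{(1-x)C-1}{x^2q}.\tag{7}$$
The recurrence in (6) now shows that $K_h/\Delta\in\mathcal R+\mathcal RC$ for all $h\ge1$. Hence
$$G_{hk}\in\mathcal R+\mathcal RC.\tag{8}$$

A *bubble* is a nonempty walk between sorted vertices that has no sorted interior vertex and is not a spine edge.

**Lemma 9.** A bubble of $t$-degree $\rho$ has length at most $\rho$, and all its vertices have heights in $[1,\rho]$. In particular, there are finitely many bubbles of each $t$-degree.

*Proof.* The first edge has a positive label, and each interior vertex has an inversion. This bounds the length. All edges at $e_0$ are spine edges, so height $0$ does not occur. Complete the bubble by spine edges to a closed walk at $e_0$. This walk encodes a permutation with $N=\rho$, and Lemma 8 bounds the heights. ∎

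Let $B_{hk}$ be the series of bubbles from $e_h$ to $e_k$. Among the bubbles from $e_h$ to $e_h$, let $\beta_h$ count those with no $\sigma$-renewing edge, and let $\gamma_h$ count those with no renewing edge of either kind. Let $E$ count the proper closed walks with no sorted vertex.

**Proposition 10.** We have
$$F=\sum_{s\ge0}\big(G(BG)^s\big)_{00},\tag{9}$$
$$\widetilde F=\widetilde F_0+E+\theta\Bigg[\sum_{s\ge1}\frac{\operatorname{tr}(BG)^s}{s}+\sum_{h\ge1}\log\frac{(1-\beta_hz_h)^2}{1-\gamma_h}\Bigg].\tag{10}$$
Each coefficient $[t^r]E$ lies in $x\,\mathbb Z[x,q]$, and it vanishes for $r\le3$.

*Proof.* Cutting a walk at its sorted vertices decomposes it uniquely into bubbles and spine edges. This gives (9).

Consider the closed walks that visit a sorted vertex and do not lie in the spine. Cyclically, each consists of $s\ge1$ bubbles separated by possibly empty spine walks. Such a walk of length $n$ with a marked bubble corresponds to a walk beginning with a bubble, together with a shift in $\mathbb Z/n\mathbb Z$. So these walks have series $\theta\sum_s\operatorname{tr}(BG)^s/s$.

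Suppose such a walk has no $\sigma$-renewing edge and visits $e_h$. The leftmost token of $\sigma$ is never deleted. It is the smallest of the $h$ tokens then present, so none of those tokens is ever deleted. Hence the height never again drops below $h$.

By periodicity, all sorted vertices on this walk equal $e_h$, and $h\ge1$ because the walk contains a bubble. The only spine edge available is the lower loop, of weight $xq^h$. So these walks have series $-\theta\sum_h\log(1-\beta_hz_h)$. The case of $\tau$ is symmetric. If both kinds of renewing edge are forbidden, no spine edge is available, and the series is $-\theta\sum_h\log(1-\gamma_h)$. Inclusion–exclusion gives (10).

Now take a walk counted by $[t^r]E$, of length $n$. Each of its vertices has an inversion, and by (5) some label is positive. Hence $r\ge n+1$. Its heights are at most $r$ by Lemma 8, so there are finitely many such walks. Also $n\ge3$, because the positions of a 321-pattern are distinct modulo $n$. Hence $r\ge4$. ∎

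*Proof of Theorem 2.* Extract the coefficient of $t^r$ in (9) and (10). By Lemma 9, only finitely many bubbles contribute, their heights are at most $r$, and each term contains at most $r$ of them.

By (8), the traces give a polynomial $\Lambda_r$ of degree at most $r$ in $C$. Likewise, (9) gives a polynomial of degree at most $r+1$. The logarithms give an element of $\mathbb Q[x,q,z_1,\dots,z_r]$. Finally, $[t^r]E$ is the image of a polynomial under $\theta$, and we include that polynomial in $R_r$. ∎

## 5. Explicit formulas

*Proof of Theorem 3.* We list the bubbles of $t$-degree $\rho\le3$. The only one of length $1$ is the fixed loop at $e_1$, of weight $xq^2t$.

Complete any other such bubble to a permutation, as in Lemma 9. An arc of depth $c\ge1$ and span $d$ contributes $c(c+d)\ge2$ to $N$. So there is exactly one arc of positive depth, and it has $c=1$ and $d\in\{1,2\}$. By (5), the bubble runs from the start of this arc to its end. It contains no fixed edge: for $d=1$ there is no room for one, and for $d=2$ the arc already contributes $3$. Thus $\rho=d+1$.

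By symmetry, assume that the arc is upper. Then $\tau$ is increasing throughout. Just after the arc starts, $\sigma$ has a single inversion, formed by its last two entries. The possibilities for the interior values of $\sigma$ are:

- for $d=1$, the single value $21$;
- for $d=2$, the pairs $21\to21$ (lower edge), $21\to213$ (rise), $132\to21$ (fall) and $132\to213$ (upper edge).

In each case the first edge is a rise or an upper edge. Independently, the last edge is a fall or an upper edge.

Write $B_{hk}=q^k\widehat B_{hk}$, so that $BG=\widehat Bg$. Adding the weights, with a factor $2$ for the choice of an upper or lower arc, gives
$$\widehat B\equiv xq\,t\,v_1v_1^{\mathsf T}+2x^2q^3t^2\,v_2v_2^{\mathsf T}+2x^3q^5t^3\,v_3v_3^{\mathsf T}\pmod{t^4}.$$
Here $v_3=(1,1,0)^{\mathsf T}+q\,(0,1,1)^{\mathsf T}$ accounts for an interior height of $2$ or $3$.

Next consider the listed bubbles with an upper arc that return to their starting vertex.

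- Those with no $\sigma$-renewing edge are (rise, fall) and (rise, lower, fall), both at $e_1$. Their weights are $x^2q^4t^2$ and $x^3q^6t^3$.
- Those with no $\tau$-renewing edge are (upper, upper) at $e_2$ and (upper, upper, upper) at $e_3$. Their weights are $x^2q^5t^2$ and $x^3q^{10}t^3$. Their mirror images under $\sigma\leftrightarrow\tau$ contribute to $\beta_2$ and $\beta_3$.

Therefore, modulo $t^4$,
$$\beta_1\equiv xq^2t+x^2q^4t^2+x^3q^6t^3,\qquad\beta_2\equiv x^2q^5t^2,\qquad\beta_3\equiv x^3q^{10}t^3,\qquad\gamma_1\equiv xq^2t,$$
and all other $\beta_h$ and $\gamma_h$ vanish. Substitute these into (10), where $E\equiv0$, and extract the coefficients of $t$, $t^2$ and $t^3$. For $\widetilde F_1$, also use $m_{11}=q(1-x)K_2/\Delta$ and (7). ∎

**A check.** For $n=4$, Theorem 3 gives the rows $N=1,2,3$ below. The row $N=0$ is from [HJ].

| length | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
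| $N=0$ | 16 | 18 | 16 | 18 | 16 |
| $N=1$ | 4 | 16 | 24 | 16 | 8 |
| $N=2$ | 0 | 0 | 12 | 36 | 44 |
| $N=3$ | 0 | 0 | 0 | 0 | 24 |

The four longest elements of maximal parabolic subgroups have length $6$, and their eight extensions by one generator have length $7$. All twelve contain 4321, so they have $N\ge4$. With them, the column totals are $20,34,52,74,100$. This agrees with Bott's length series $(1-q^4)/(1-q)^4$ for $\widetilde S_4$.

*Proof of Theorem 4.* An affine permutation contains 3421 or 4321 exactly when some $k$ has $a_k\ge2$ and $b_k\ge1$. It contains 4312 or 4321 exactly when some $k$ has $a_k\ge1$ and $b_k\ge2$. So it avoids all three patterns exactly when $a_kb_k\le1$ for all $k$.

Since $a_kb_k=c(c+d)$, this says that all arcs have depth $0$ and all fixed points have depth at most $1$. Equivalently, the only non-spine edge that may occur is the fixed loop at $e_1$, of weight $Y=xq^2t$. The proof of (10), with this single bubble, gives
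$$\widetilde F_0-\theta\log\frac{(1-YG_{11})(1-Y)}{(1-Yz_1)^2}=\widetilde F_0-\theta\log W(Y).$$

In this class, the two middle entries of a 4231-pattern are fixed points $k<k'$ of depth $1$, enclosed by the same upper arc and the same lower arc. An arc starting between them would have to end before $k'$, and so would have positive depth. Hence every integer between $k$ and $k'$ is fixed. Conversely, two consecutive fixed points of depth $1$ give a 4231-pattern.

So avoiding 4231 means that the spine walks between successive bubbles are nonempty. This replaces the three connecting series $G_{11}$, $z_1$, $1$ by $G_{11}-1$, $z_1-1$, $0$. The quotient becomes
$$\frac{1-Y(G_{11}-1)}{\big(1-Y(z_1-1)\big)^2}=W\Big(\frac{Y}{1+Y}\Big).\qquad∎$$

## 6. Proof of Theorem 5

The coefficient of each $x^n$ in $G_{hk}$ is a polynomial in $q$. By Lemma 9 and Proposition 10, the same is true of $\widetilde F_r$ for $r\ge1$. This proves the finiteness claim in (b), and allows us to set $q=1$.

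Put $\delta=\sqrt{1-4x}$ and $u=(1-2x-\delta)/(2x)=x+O(x^2)$. Then $x=u/(1+u)^2$. At $q=1$,
$$G_{hk}=\frac{1+u}{1-u}\big(u^{|h-k|}-u^{h+k+1}\big)=(1+u)\sum_{j=|h-k|}^{h+k}u^j.\tag{11}$$
Indeed, the middle expression satisfies $G_{-1,k}=-G_{0k}$ and
$$G_{hk}=\mathbf 1_{h=k}+x\,(G_{h-1,k}+2G_{hk}+G_{h+1,k})\qquad(h,k\ge0).$$
These are the first-step equations for spine walks, and they have a unique power series solution.

**Part (a).** By (9), $F_r(x,1)$ is a finite sum of terms
$$G_{0h_1}\,x^{L_1}\,G_{k_1h_2}\,x^{L_2}\cdots x^{L_s}\,G_{k_s0}.\tag{12}$$
There is one term for each sequence of bubbles whose $t$-degrees $\rho_i$ add up to $r$. The $i$th bubble has length $L_i$ and runs from $e_{h_i}$ to $e_{k_i}$.

By (11), $F_r(x,1)\in\mathbb Z[x,u]$. Since $u^2=(x^{-1}-2)u-1$, it lies in $\mathbb Z[x^{\pm1}]+\mathbb Z[x^{\pm1}]\,u$. Thus (4) holds with Laurent polynomials $P_r,Q_r\in\mathbb Z[x^{\pm1}]$. It remains to exclude negative powers of $x$.

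Regard $F_r(x,1)$ as a rational function $\phi_r(u)$. As $u\to\infty$, we have $x\sim u^{-1}$ and $G_{hk}\sim u^{h+k+1}$. So the term (12) is asymptotic to $u^D$, where
$$D=1+\sum_{i=1}^s(h_i+k_i+1-L_i).$$
By Lemma 9, $h_i+k_i+1-L_i\le2\rho_i$. Equality requires $L_i=1$ and $h_i=k_i=\rho_i$. A bubble of length $1$ has $\rho_i=h_i^2$, so equality holds only for the fixed loop at $e_1$. Exactly one term therefore has $D=2r+1$, and all others have smaller $D$. Hence $\phi_r(u)\sim u^{2r+1}$ as $u\to\infty$.

The automorphism $\delta\mapsto-\delta$ of $\mathbb Q(x,\delta)=\mathbb Q(u)$ fixes $x$ and sends $u$ to $1/u$. As series in $x$, we get
$$P_r+Q_r\delta=2x^{2r+1}\phi_r(u)=O(x),\qquad P_r-Q_r\delta=2x^{2r+1}\phi_r(1/u)=2+O(x).$$
Adding and subtracting gives $P_r=1+O(x)$ and $Q_r=-1+O(x)$. This proves (a).

**Part (b).** By (10) and (11), we have $\widetilde F_r(x,1)=\theta(\Lambda_r+R_r)$ at $q=1$, with $\Lambda_r\in\mathbb Q[x,u]$ and $R_r\in\mathbb Q[x,(1-x)^{-1}]$. The field $\mathbb Q(x,\delta)$ contains both and is closed under $\theta$. This proves (b).

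**Part (c).** For $j\ge1$, Lagrange inversion gives
$$[x^n]u^j=\frac jn\binom{2n}{n-j}\sim\frac{j\,4^n}{\sqrt{\pi n^3}}.$$
Hence every polynomial $\Psi(X,U)$ satisfies
$$[x^n]\Psi(x,u)=\Big(\frac{\partial\Psi}{\partial U}\big(\tfrac14,1\big)+o(1)\Big)\frac{4^n}{\sqrt{\pi n^3}}.$$

By (9)–(11), both $F_r(x,1)$ and $\Lambda_r$ are given by polynomials $\Psi$ with nonnegative rational coefficients. Both polynomials involve $U$, as the term with $r$ fixed loops at $e_1$ shows. So both derivatives at $(\tfrac14,1)$ are positive rationals. The coefficients of $R_r$ grow at most polynomially, and $\theta$ multiplies the $n$th coefficient by $n$. This proves (c). ∎

**Examples.** By Theorem 3 and (11), the number of $w\in\widetilde S_n$ with $N(w)=1$ is
$$n\left[\binom{2n-2}{n-1}-\binom{2n-2}{n-4}-2\right]\qquad(n\ge2).$$
This is the affine analogue of Noonan's formula $\frac3n\binom{2n}{n-3}$.

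In the finite case, put $\zeta=u^2/(1+u)$. Then (9) and the list of bubbles in Section 5 give
$$F_1(x,1)=u^3,\qquad F_2(x,1)=u^4(3+\zeta),\qquad F_3(x,1)=u^5(7+6\zeta+\zeta^2).$$
Their first nonzero coefficients are $1,6,27,110$, then $3,24,133,635$, and then $7,70,461$. These agree with the known values [No, Fu, Ca].

## References

[BDPP] E. Barcucci, A. Del Lungo, E. Pergola, R. Pinzani, *Some permutations with forbidden subsequences and their inversion number*, Discrete Math. 234 (2001).

[BBJN] R. Biagioli, M. Bousquet-Mélou, F. Jouhet, P. Nadeau, *Length enumeration of fully commutative elements in finite and affine Coxeter groups*, J. Algebra 513 (2018); arXiv:1612.07591.

[BJN1] R. Biagioli, F. Jouhet, P. Nadeau, *Fully commutative elements in finite and affine Coxeter groups*, Monatsh. Math. 178 (2015).

[BJN2] R. Biagioli, F. Jouhet, P. Nadeau, *321-avoiding affine permutations and their many heaps*, J. Combin. Theory Ser. A 162 (2019); arXiv:1710.03568.

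[Bi] P. Biane, *Permutations suivant le type d'excédance et le nombre d'inversions et interprétation combinatoire d'une fraction continue de Heine*, European J. Combin. 14 (1993).

[BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[Ca] D. Callan, *A recursive bijective approach to counting permutations containing 3-letter patterns*, arXiv:math/0211380.

[DJ] H. Denoncourt, B. C. Jones, *The enumeration of maximally clustered permutations*, arXiv:0704.3469.

[FZ] D. Foata, D. Zeilberger, *Denert's permutation statistic is indeed Euler–Mahonian*, Stud. Appl. Math. 83 (1990).

[Fu] M. Fulmek, *Enumeration of permutations containing a prescribed number of occurrences of a pattern of length three*, Adv. Appl. Math. 30 (2003); arXiv:math/0112092.

[Gr] R. M. Green, *On 321-avoiding permutations in affine Weyl groups*, J. Algebraic Combin. 15 (2002).

[HJ] C. R. H. Hanusa, B. C. Jones, *The enumeration of fully commutative affine permutations*, European J. Combin. 31 (2010); arXiv:0907.0709.

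[Jo] B. Jones, *Rational generating series for affine permutation pattern avoidance*, arXiv:1501.03087.

[No] J. Noonan, *The number of permutations containing exactly one increasing subsequence of length three*, Discrete Math. 152 (1996).

[Wa] M. Waite, *Permutations with a fixed number of occurrences of a monotone pattern*, arXiv:2506.05712.
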